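\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}

\title{Transversal cliques and bicliques in multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The critical density $d(H)$ of a graph $H$ is the threshold for the densities
between the classes of a multipartite graph that forces a copy of $H$ with one
vertex in each class. Bondy, Shen, Thomass\'e and Thomassen (2006) found
$d(K_3)$. We prove that $d(K_{m,n})=1-1/(m+n-1)$, as conjectured by Csikv\'ari
and Nagy (2012), and that $d(K_n)=1-1/(2n)+O(n^{-2}\log n)$. We also show that
their Uniform Star Decomposition Conjecture is false, but holds asymptotically
for all graphs of large maximum degree. The proof discards and duplicates
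vertices until the weights on each class are essentially two-valued, which
leaves a finite-dimensional optimization problem.
\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem gives the edge density that forces a clique in a graph. In a
multipartite graph it is natural to prescribe the density between each pair of
classes, and to ask for a subgraph that uses every class exactly once. This
question is known as the density Tur\'an problem.

Let $H$ be a graph on $[r]=\{1,\dots,r\}$ with at least one edge, and let $G$ be
an $r$-partite graph with nonempty classes $V_1,\dots,V_r$. A \emph{transversal
copy} of $H$ in $G$ is a choice of vertices $v_i\in V_i$ such that
$v_iv_j\in E(G)$ for all $ij\in E(H)$. The \emph{critical density} $d(H)$ is the
supremum of
\[
 \min_{ij\in E(H)}\frac{e(V_i,V_j)}{|V_i||V_j|}
\]
over all $G$ with no transversal copy of $H$.

Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT} proved that
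$d(K_3)=(\sqrt5-1)/2$. Baber, Johnson and Talbot~\cite{BJT} extended this to the
number of triangles, while Pfender~\cite{Pf} and Narins and Tran~\cite{NT}
studied host graphs with many classes. The problem for general $H$ was
introduced by Nagy~\cite{Na}, who solved it for trees and cycles. Csikv\'ari and
Nagy~\cite{CN} proved that
\[
 \Delta(H)\le \frac1{1-d(H)}\le t(H)^2,
\]
where $t(H)$ is the largest root of the matching polynomial of $H$. For both
$H=K_n$ and $H=K_{n,n}$, this upper bound is $(4+o(1))n$, whereas the best
constructions give $(2+o(1))n$. To our knowledge, this gap has remained open.

\subsection{Independent transversals}
It is convenient to work with the missing edges and to allow weights. A
\emph{weighted $r$-partite graph} is an $r$-partite graph $F$ with a function
$\mu:V(F)\to(0,1]$ such that $\mu(V_i)=1$ for every class $V_i$. Throughout, the
weight of a set is the sum of the weights of its elements. An
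\emph{independent transversal} is an independent set with one vertex in each
class. A \emph{density matrix} is a symmetric nonnegative $r\times r$ matrix
$\rho$ with zero diagonal. We call $F$ \emph{$\rho$-sparse} if
\[
 \sum_{u\in V_i,\ v\in V_j,\ uv\in E(F)}\mu(u)\mu(v)\le\rho_{ij}
 \qquad\text{for all }i,j.
\]
Weights can be approximated by rationals and then realized by duplicating
vertices. Hence, if $A_H$ is the adjacency matrix of $H$, then
\begin{equation}\label{eq:def}
 1-d(H)=\inf\{x:\text{some $xA_H$-sparse $F$ has no independent transversal}\}.
\end{equation}

Degree conditions for independent transversals are well understood.
Haxell~\cite{Ha} proved that classes of size $2\Delta(F)$ suffice, and Szab\'o
and Tardos~\cite{ST} showed that this is sharp. The bipartite analogue was
obtained by Cambie, Haxell, Kang and Wdowinski~\cite{CHKW}. If only the average
degree in each class is bounded, then Wanless and Wood~\cite{WW} showed that
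classes four times as large as this bound suffice. Groenland, Kaiser, Treffers
and Wales~\cite{GKTW} proved that the constant $4$ cannot be lowered. Thus any
improvement of the leading constant for $K_n$ has to use more than the average
degrees of the classes.

\subsection{Extremal constructions and main results}
We recall the \emph{star decomposition} of \cite{Na,CN}. Given a density matrix
$\rho\neq0$, a real $q>0$ and an ordering $\prec$ of $[r]$, define successively
\begin{equation}\label{eq:rec}
 g_j=q-\sum_{i\prec j}\frac{\rho_{ij}}{g_i}.
\end{equation}
We say that $\prec$ \emph{collapses at $q$} if this produces a value $g_j\le0$,
at which point the recursion stops. If $\prec$ does not collapse at $q'$, then
induction along $\prec$ gives
\begin{equation}\label{eq:mono}
 g_j(q)\ge g_j(q')+q-q'\qquad\text{for all }q\ge q'\text{ and }j\in[r].
\end{equation}
Let $s(\rho)$ be the supremum of all $q$ at which some ordering collapses, and
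put $s(H)=s(A_H)$. Placing a vertex of maximum degree last shows that
$s(H)\ge\sqrt{\Delta(H)}$.

A collapsing ordering yields a graph with no independent transversal (see
Lemma~\ref{lem:star}), and therefore
\begin{equation}\label{eq:lower}
 \frac1{1-d(H)}\ge s(H)^2.
\end{equation}
The \emph{Uniform Star Decomposition Conjecture} of Csikv\'ari and
Nagy~\cite{CN} asserts that equality holds for every connected graph $H$. They
express $s(H)$ as the largest spectral radius of a monotone-path tree $T$ of
$H$. This is the same number, since the $g_j$ are the pivots obtained when
$qI-A_T$ is reduced from the leaves to the root. They also conjectured the value
of $d(K_{m,n})$ separately. Our first result confirms this value.

\begin{theorem}\label{thm:bip}
For all integers $m,n\ge1$, we have
\[
 d(K_{m,n})=1-\frac1{m+n-1}.
\]
\end{theorem}

Our second result determines the leading constant for complete graphs.

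\begin{theorem}\label{thm:clique}
For every integer $n\ge2$, we have
\[
 2n-3-\ln n\le\frac1{1-d(K_n)}\le 2n-4+\frac2n.
\]
\end{theorem}

We do not determine the exact value of $d(K_n)$ for $n\ge4$. For $n=4$, the
bound \eqref{eq:lower} and Theorem~\ref{thm:clique} give $0.772<d(K_4)\le7/9$,
whereas the matching polynomial gives the upper bound $0.816\ldots$.

Our third result disproves the Uniform Star Decomposition Conjecture, and shows
that its prediction for $1-d(H)$ is correct up to a factor
$1+O(\Delta(H)^{-1/3})$.

\begin{theorem}\label{thm:all}
Every graph $H$ with at least one edge satisfies
\[
 s(H)\le\frac1{\sqrt{1-d(H)}}\le s(H)+3s(H)^{1/3}.
\]
Moreover, there is a connected graph on $45$ vertices for which the first
inequality is strict.
\end{theorem}

The reweighting behind the upper bounds resembles an idea of Lu, Wang and Yuan~\cite{LWY}, introduced for
perfect matchings in $4$-partite $4$-graphs. They repeatedly discard half of a
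class and duplicate the other half, until a fractional cover takes at most two
values on each class and only a finite-dimensional problem remains. Their
operation exploits the fact that the number of edges is affine in the
multiplicities of one class; this fact was also used in \cite{BSTT,Na} to bound
the sizes of the classes. In our setting, the amount of duplication needed in
one class depends on what is discarded from the others. We therefore treat all
classes at once, by means of a fixed point. The resulting weights are then fed
into the topological version of Hall's theorem.

\subsection*{Organization}
Section~2 reduces the existence of an independent transversal to a
finite-dimensional optimization problem. In Section~3 we bound the value of this
problem, first by the clique number and then by the star decomposition.
Section~4 contains the constructions. The three theorems are deduced in
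Section~5.

\section{Reduction to a finite-dimensional problem}

For a density matrix $\rho$, let $\mathcal L(\rho)$ be the set of nonnegative
$r\times r$ matrices $\ell$ with $\ell_{ij}+\ell_{ji}\le\rho_{ij}$ for all $i,j$.
One may view $\ell$ as a fractional orientation of $\rho$. Define
\[
 \Phi(\rho)=\max_{\ell,\lambda}\ 2\sum_{i=1}^r
 \Bigl(\lambda_i\sum_{j=1}^r\ell_{ij}\lambda_j\Bigr)^{1/2},
\]
where $\ell\in\mathcal L(\rho)$ and $\lambda$ ranges over the probability vectors
in $\mathbb R^r$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:red}
Let $r\ge2$, and let $\rho$ be a density matrix with $(1-1/r)\Phi(\rho)^2<1$.
Then every $\rho$-sparse weighted $r$-partite graph has an independent
transversal.
\end{theorem}

We need two lemmas. For $\omega:V(F)\to[0,\infty)$, write
\[
 D_\omega(v)=\omega(N_F(v))
 \qquad\text{and}\qquad
 P_j(\omega)=\sum_{v\in V_j}\omega(v)\Bigl(1-\frac{D_\omega(v)}2\Bigr).
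\]

\begin{lemma}\label{lem:dup}
Let $F$ be a $\rho$-sparse weighted $r$-partite graph, and let
$W:\mathcal L(\rho)\to(0,\infty)^r$ be continuous. Then there exist
$\ell\in\mathcal L(\rho)$ and $\omega:V(F)\to[0,\infty)$ such that, with
$w=W(\ell)$, the following hold for every $j\in[r]$.
\begin{enumerate}[label=(\roman*)]
\item For $v\in V_j$, we have $\omega(v)=w_j\mu(v)$ if $D_\omega(v)<1$, and
$\omega(v)=0$ if $D_\omega(v)>1$.
\item $P_j(\omega)\ge w_j\bigl(1-\sum_i\ell_{ij}w_i\bigr)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:crit}
Let $F$ be an $r$-partite graph with $r\ge2$, and let
$\omega:V(F)\to[0,\infty)$. Suppose that $D_\omega(v)\le1$ whenever
$\omega(v)>0$, and that $P_j(\omega)>1-1/r$ for every $j\in[r]$. Then $F$ has an
independent transversal.
\end{lemma}

We begin by deducing Theorem~\ref{thm:red}. The lemmas are proved in
Sections~2.2 and~2.3.

\subsection{Proof of Theorem~\ref{thm:red}}
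Put $c=1-1/r$. We claim that for every $\ell\in\mathcal L(\rho)$ there is
$w\in(0,\infty)^r$ with
\begin{equation}\label{eq:system}
 \frac c{w_j}+\sum_i\ell_{ij}w_i<1\qquad\text{for all }j\in[r].
\end{equation}
Suppose not. Let $C$ be the set of all $y\in\mathbb R^r$ for which some
$w\in(0,\infty)^r$ satisfies $y_j\ge c/w_j+\sum_i\ell_{ij}w_i$ for all $j$. Then
$C$ is convex and disjoint from $(-\infty,1)^r$. Separating these two sets gives
a probability vector $\lambda$ with $\sum_j\lambda_jy_j\ge1$ on $C$. Hence
\[
 1\le\inf_w\sum_i\Bigl(\frac{c\lambda_i}{w_i}+w_i\sum_j\ell_{ij}\lambda_j\Bigr)
 =2\sqrt c\sum_i\Bigl(\lambda_i\sum_j\ell_{ij}\lambda_j\Bigr)^{1/2}
 \le\sqrt c\,\Phi(\rho)<1,
\]
a contradiction.

A vector $w$ that satisfies \eqref{eq:system} for $\ell$ also does so on a
neighbourhood of $\ell$. For fixed $\ell$, the solutions form a convex set. Since
$\mathcal L(\rho)$ is compact, a finite partition of unity gives a continuous map
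$W$ such that $w=W(\ell)$ satisfies \eqref{eq:system} for every $\ell$.

Now let $F$ be $\rho$-sparse, and apply Lemma~\ref{lem:dup} with this $W$. By
(i), we have $D_\omega(v)\le1$ whenever $\omega(v)>0$. By (ii) and
\eqref{eq:system}, we have $P_j(\omega)>c$ for all $j$. So Lemma~\ref{lem:crit}
gives an independent transversal. \qed

\subsection{A duplication operation}
We think of the weight of a vertex as its number of copies. The operation keeps
a proportion $\theta(v)$ of the copies of each vertex $v$, and then duplicates
what is left of $V_j$ by a factor $w_j$. By (i), apart from vertices of weighted
degree exactly $1$, the final ratio $\omega/\mu$ takes only the two values $0$
and $w_j$ on $V_j$.

\begin{proof}[Proof of Lemma~\ref{lem:dup}]
For $\theta\in[0,1]^{V(F)}$, define
\[
 \ell_{ij}(\theta)=\sum_{u\in V_i,\ v\in V_j,\ uv\in E(F)}
 \mu(u)\mu(v)\,\theta(u)\Bigl(1-\frac{\theta(v)}2\Bigr).
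\]
For $a,b\in[0,1]$ we have $a(1-b/2)+b(1-a/2)=1-(1-a)(1-b)\le1$. Therefore
$\ell(\theta)\in\mathcal L(\rho)$. Put $w(\theta)=W(\ell(\theta))$, and let
\[
 \omega_\theta(v)=w_j(\theta)\,\theta(v)\,\mu(v)\qquad\text{for }v\in V_j.
\]
Consider the map that sends $\theta$ to the function
\[
 v\longmapsto\min\bigl\{1,\max\{0,\ \theta(v)+1-D_{\omega_\theta}(v)\}\bigr\}.
\]
This is a continuous map from $[0,1]^{V(F)}$ to itself, so it has a fixed point
$\theta$ by Brouwer's theorem. Let $\ell$, $w$ and $\omega$ correspond to this
point, and write $D=D_\omega$. Then $\theta(v)=1$ if $D(v)<1$, and $\theta(v)=0$
if $D(v)>1$. This proves (i).

It also shows that $(1-\theta(v))(D(v)-1)\ge0$ for every $v$, or equivalently
\[
 \theta(v)\Bigl(1-\frac{D(v)}2\Bigr)\ge1-\Bigl(1-\frac{\theta(v)}2\Bigr)D(v).
\]
Multiply by $w_j\mu(v)$ and sum over $v\in V_j$. The left side becomes
$P_j(\omega)$. Since $\mu(V_j)=1$ and
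\[
 \sum_{v\in V_j}\mu(v)\Bigl(1-\frac{\theta(v)}2\Bigr)D(v)=\sum_i\ell_{ij}w_i,
\]
we obtain (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:crit}}
For a graph $J$, let $\mathcal I(J)$ be the simplicial complex of its independent
sets. Let $\eta(J)$ be the least integer $k\ge0$ such that
$\widetilde H_{k-1}(\mathcal I(J);\mathbb Q)\ne0$, and put $\eta(J)=\infty$ if
there is none. Thus $\eta(J)=0$ if $J$ has no vertices. If $J$ has an isolated
vertex, then $\mathcal I(J)$ is a cone and $\eta(J)=\infty$. We use two standard
results.

\begin{theorem}[Aharoni and Haxell~\cite{AH}, Meshulam~\cite{Me1}]\label{thm:hall}
Let $J$ be an $r$-partite graph with classes $U_1,\dots,U_r$. If
$\eta\bigl(J[\bigcup_{i\in I}U_i]\bigr)\ge|I|$ for every nonempty
$I\subseteq[r]$, then $J$ has an independent transversal.
\end{theorem}

\begin{theorem}[Meshulam~\cite{Me2}]\label{thm:mesh}
Let $uv$ be an edge of a graph $J$. Let $J-uv$ be obtained by deleting this edge,
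and let $J*uv$ be obtained by deleting all vertices of $N_J(u)\cup N_J(v)$. Then
\[
 \eta(J)\ge\min\{\eta(J-uv),\ \eta(J*uv)+1\}.
\]
\end{theorem}

The next proposition extends the familiar bound $\eta(J)\ge|V(J)|/(2\Delta(J))$,
which is the case $\omega\equiv1/\Delta(J)$ with the trivial estimate for the
number of edges.

\begin{proposition}\label{prop:eta}
Let $J$ be a graph, and let $\omega:V(J)\to[0,\infty)$ satisfy
$\omega(N_J(v))\le1$ for all $v\in V(J)$. Then
\[
 \eta(J)\ge P(J):=\omega(V(J))-\sum_{xy\in E(J)}\omega(x)\omega(y).
\]
\end{proposition}

\begin{proof}
We use induction on the number of edges. The statement is clear if $J$ has no
vertices or has an isolated vertex, and this covers the base case.

Otherwise, fix a vertex $v$ and put $A=N_J(v)$ and $a=\omega(A)$. Choose $u\in A$
so that $b=\omega(N_J(u)\setminus A)$ is as small as possible. Then
$a,b\in[0,1]$. The edges between $A$ and $V(J)\setminus A$ have total weight
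\[
 \sum_{x\in A}\omega(x)\,\omega(N_J(x)\setminus A)\ge ab.
\]
In passing to $J*uv$, we remove vertices of total weight $a+b$, together with all
of these edges. Hence
\[
 P(J*uv)\ge P(J)-(a+b-ab)=P(J)-1+(1-a)(1-b)\ge P(J)-1.
\]
Clearly $P(J-uv)\ge P(J)$. Both graphs satisfy the hypothesis and have fewer
edges than $J$. The result follows from Theorem~\ref{thm:mesh}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
Let $U_j=\{v\in V_j:\omega(v)>0\}$. Fix a nonempty $I\subseteq[r]$, and let
$J=F[\bigcup_{j\in I}U_j]$. Every $v\in V(J)$ satisfies
$\omega(N_J(v))\le D_\omega(v)\le1$. By Proposition~\ref{prop:eta},
\[
 \eta(J)\ge\sum_{v\in V(J)}\omega(v)\Bigl(1-\frac{\omega(N_J(v))}2\Bigr)
 \ge\sum_{j\in I}P_j(\omega)>|I|\Bigl(1-\frac1r\Bigr)\ge|I|-1.
\]
Since $\eta(J)$ is an integer or infinite, we have $\eta(J)\ge|I|$. Now apply
Theorem~\ref{thm:hall} to the subgraph induced by $U_1\cup\dots\cup U_r$.
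\end{proof}

\section{The reduced optimization problem}

In this section we give two upper bounds for $\Phi$. The first uses the
following theorem.

\begin{theorem}[Motzkin and Straus~\cite{MS}]\label{thm:MS}
If $H$ has clique number $\kappa$ and $\lambda$ is a probability vector on
$V(H)$, then $\sum_{ij\in E(H)}\lambda_i\lambda_j\le\frac12(1-1/\kappa)$.
\end{theorem}

\begin{lemma}\label{lem:clique}
If $H$ has $r$ vertices and clique number $\kappa$, then
$\Phi(A_H)^2\le2r(1-1/\kappa)$.
\end{lemma}

\begin{proof}
Let $\ell$ and $\lambda$ attain $\Phi(A_H)$. The Cauchy--Schwarz inequality and
Theorem~\ref{thm:MS} give
\[
 \Phi(A_H)^2\le4r\sum_{i,j}\ell_{ij}\lambda_i\lambda_j
 \le4r\sum_{ij\in E(H)}\lambda_i\lambda_j\le2r\Bigl(1-\frac1\kappa\Bigr).\qedhere
\]
\end{proof}

The second bound shows that fractional orientations do little better than
orderings. To prove it, we imitate a fractional orientation by a random ordering.

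\begin{theorem}\label{thm:round}
Let $\rho\ne0$ be a density matrix with largest entry $\delta$. Then
\[
 \Phi(\rho)\le s(\rho)+3(\delta s(\rho))^{1/3}.
\]
\end{theorem}

\begin{proof}
Write $s=s(\rho)$, and note that $s\ge\sqrt\delta>0$. Put
\[
 \varepsilon=(\delta s)^{1/3}\qquad\text{and}\qquad q=s+\varepsilon.
\]
By \eqref{eq:mono}, for every ordering the values in \eqref{eq:rec} satisfy
\begin{equation}\label{eq:range}
 \varepsilon\le g_j\le q.
\end{equation}
Indices whose row in $\rho$ is zero affect neither $s$ nor $\Phi$, so we may
assume that there are none.

Fix $\ell\in\mathcal L(\rho)$ and a probability vector $\lambda$, and put
$a_i=\lambda_i\sum_j\ell_{ij}\lambda_j$. We must show that
$2\sum_i\sqrt{a_i}\le s+3\varepsilon$. By monotonicity and continuity, we may
assume that $\ell_{ij}+\ell_{ji}=\rho_{ij}$ for all $i,j$, that $\ell_{ij}>0$
whenever $\rho_{ij}>0$, and that every $\lambda_i$ is positive. Then every $a_i$
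is positive.

\medskip
\noindent\textbf{Claim 1.} There are $\pi_1,\dots,\pi_r>0$ such that
\[
 a_i=\sum_j\rho_{ij}\lambda_i\lambda_j\frac{\pi_i}{\pi_i+\pi_j}
 \qquad\text{for all }i\in[r].
\]

\noindent\emph{Proof of Claim 1.}
This is Zermelo's argument for paired comparisons~\cite{Ze}. Consider
\[
 \sum_{i,j}\ell_{ij}\lambda_i\lambda_j\ln\frac{\pi_i}{\pi_i+\pi_j}.
\]
Every term is nonpositive. The sum depends only on the ratios $\pi_i/\pi_j$ with
$\rho_{ij}>0$, and it tends to $-\infty$ if one of these ratios tends to $0$ or
$\infty$. Hence it attains a maximum. There, its derivative with respect to
$\ln\pi_i$ vanishes:
\[
 \sum_j\lambda_i\lambda_j
 \Bigl(\ell_{ij}-(\ell_{ij}+\ell_{ji})\frac{\pi_i}{\pi_i+\pi_j}\Bigr)=0.
\]
This is the required identity. \hfill$\blacksquare$

\medskip
For $t\ge0$, define
\[
 p_i(t)=\lambda_i\pi_ie^{-\pi_it},\qquad
 S_i(t)=\sum_j\rho_{ij}\int_t^\infty p_j,\qquad
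 h_i(t)=\frac{p_i(t)S_i(t)}{a_i}.
\]
We have $\sum_i\int_0^\infty p_i=1$. By Claim~1, $\int_0^\infty p_iS_i=a_i$, so
each $h_i$ is a probability density. Let $T_1,\dots,T_r$ be independent random
variables with densities $h_1,\dots,h_r$. They are almost surely distinct.

Let $X\subseteq[r]$, $j\notin X$ and $t\ge0$. List the indices
$i\notin X\cup\{j\}$ with $T_i<t$ in increasing order of $T_i$, and place $j$
after them. Let $g_j^X(t)$ be the value that \eqref{eq:rec} assigns to $j$. This
list is an initial segment of an ordering of $[r]$, so \eqref{eq:range} applies
to $g_j^X(t)$. By definition,
\begin{equation}\label{eq:cavity}
 g_j^X(t)=q-\sum_{i\notin X\cup\{j\},\ T_i<t}
 \frac{\rho_{ij}}{g_i^{X\cup\{j\}}(T_i)}.
\end{equation}
For an integer $k\ge0$, put
\[
 f_j^k(t)=\min\Bigl\{\E\frac1{g_j^X(t)}:\ j\notin X,\ |X|\le k\Bigr\}.
\]
Then $1/q\le f_j^k(t)\le1/\varepsilon$.

\medskip
\noindent\textbf{Claim 2.} For all $j$, $k$ and $t$, we have
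\[
 \frac1{f_j^k(t)}+\sum_i\rho_{ij}\int_0^tf_i^{k+1}h_i\le q+\frac{k\delta}\varepsilon.
\]

\noindent\emph{Proof of Claim 2.}
Let $X$ attain the minimum defining $f_j^k(t)$. The random function
$g_i^{X\cup\{j\}}(\cdot)$ does not depend on $T_i$. Hence Jensen's inequality and
\eqref{eq:cavity} give
\begin{align*}
 \frac1{f_j^k(t)}\le\E g_j^X(t)
 &=q-\sum_{i\notin X\cup\{j\}}\rho_{ij}\int_0^t
 \E\Bigl[\frac1{g_i^{X\cup\{j\}}(\tau)}\Bigr]h_i(\tau)\,d\tau\\
 &\le q-\sum_{i\notin X\cup\{j\}}\rho_{ij}\int_0^tf_i^{k+1}h_i.
\end{align*}
The omitted term with $i=j$ is zero. Each of the at most $k$ omitted terms with
$i\in X$ is at most $\delta/\varepsilon$. \hfill$\blacksquare$

\medskip
Define
\[
 B_k=\sum_i\int_0^\infty\frac{p_i}{f_i^k}
 \qquad\text{and}\qquad
 C_k=\sum_i\int_0^\infty f_i^kh_iS_i.
\]
Note that $\varepsilon\le B_k\le q$. Multiply the inequality in Claim~2 by
$p_j(t)$, integrate over $t$, and sum over $j$. By Fubini's theorem,
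\[
 B_k+C_{k+1}\le q+\frac{k\delta}\varepsilon.
\]
On the other hand, the inequality of arithmetic and geometric means gives
\[
 B_{k+1}+C_{k+1}\ge2\sum_i\int_0^\infty\sqrt{p_ih_iS_i}
 =2\sum_i\frac1{\sqrt{a_i}}\int_0^\infty p_iS_i=2\sum_i\sqrt{a_i}.
\]
Consequently,
\[
 2\sum_i\sqrt{a_i}\le q+\frac{k\delta}\varepsilon+B_{k+1}-B_k.
\]
Average this over $k=0,\dots,L-1$, where $L=\lceil s/\varepsilon\rceil$. Since
$B_L-B_0\le s$ and $\delta s=\varepsilon^3$, we obtain
\[
 2\sum_i\sqrt{a_i}\le q+\frac{(L-1)\delta}{2\varepsilon}+\frac sL
 \le s+\varepsilon+\frac\varepsilon2+\varepsilon<s+3\varepsilon.\qedhere
\]
\end{proof}

\section{Graphs without independent transversals}

The first construction is the star decomposition of \cite{Na,CN}. We include its
short verification.

\begin{lemma}\label{lem:star}
If some ordering collapses at $q$ for the density matrix $\rho$, then some
$q^{-2}\rho$-sparse weighted $r$-partite graph has no independent transversal.
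\end{lemma}

\begin{proof}
Let $j$ be the first index with $g_j\le0$. For each $i\prec j$, let $V_i$ consist
of a vertex $x_i$ of weight $g_i/q$ and, for each $h\prec i$ with $\rho_{hi}>0$,
a vertex $y_{hi}$ of weight $\rho_{hi}/(qg_h)$. These weights sum to $1$ by
\eqref{eq:rec}.

Let $V_j$ consist only of the vertices $y_{hj}$, defined in the same way. Their
weights sum to at least $1$, and we scale them down so that they sum to $1$. Each
later class is a single vertex. The edges are the pairs $x_hy_{hi}$, so the graph
is $q^{-2}\rho$-sparse.

By induction along $\prec$, an independent transversal must contain $x_i$ for all
$i\prec j$. It then cannot contain a vertex of $V_j$.
\end{proof}

Csikv\'ari and Nagy~\cite{CN} used the bow-tie, that is, two triangles sharing a
vertex, to show that star decompositions need not be optimal when the densities
are unequal. We turn their example into one with equal densities by adding
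leaves. Call the shared vertex of the bow-tie the \emph{centre} and the other
four vertices \emph{outer}. Let $H^*$ be obtained by attaching ten leaves to each
outer vertex. Then $H^*$ is connected and has $45$ vertices.

\begin{lemma}\label{lem:bowtie}
We have $d(H^*)\ge15/16$ and $s(H^*)<4$.
\end{lemma}

\begin{proof}
We construct a graph $F$ with uniform weights on each class. The class of each
leaf is a single vertex, the class of the centre is $\{z_1,z_2\}$, and each outer
class has $16$ vertices.

Consider an outer class in the $k$-th triangle. Match ten of its vertices to the
vertices of its ten leaf classes. Join two further vertices to $z_k$. Join the
last four vertices completely to the last four vertices of the other outer class
in this triangle. Then $F$ is $\frac1{16}A_{H^*}$-sparse. An independent
transversal would contain all leaf vertices and some $z_k$. It would then use one
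of the last four vertices in both outer classes of the $k$-th triangle, which is
impossible. Thus $d(H^*)\ge15/16$ by \eqref{eq:def}.

For the second statement, by continuity and \eqref{eq:mono} it suffices to show
that no ordering collapses at $q=4$. Fix an ordering. Let $g'$ be given by the
recursion \eqref{eq:rec} on the bow-tie alone, with the term $q$ replaced by
$4-10/4=3/2$ at the outer vertices. We first check that $g'$ is positive.

An outer vertex preceding the centre has value $3/2$ if it is first in its
triangle, and $5/6$ otherwise. So a triangle with zero, one or two outer vertices
before the centre subtracts $0$, $2/3$ or $28/15$, respectively, from the value
of the centre. This value is therefore at least $4-56/15>0$. It remains to
consider the outer vertices after the centre.
\begin{itemize}
\item Suppose that a triangle has exactly one such vertex. The centre then has
value at least $4-2/3-28/15=22/15$. So this vertex has value at least
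$5/6-15/22>0$.
\item Suppose that a triangle has two such vertices. The centre then has value at
least $32/15$. So the first has value $b\ge3/2-15/32>1$, and the second has value
$b-1/b>0$.
\end{itemize}

Now return to $H^*$. A leaf preceding its neighbour has value $4$. Induction
along the ordering shows that every vertex $j$ of the bow-tie has
$g_j\ge g'_j+n_j/4$, where $n_j$ is the number of its leaves that come after it.
Each of these later leaves has value $4-1/g_j$, which is positive because then
$g_j>1/4$. Hence the ordering does not collapse.
\end{proof}

\section{Proofs of Theorems~\ref{thm:bip}, \ref{thm:clique} and~\ref{thm:all}}

Let $H$ have $r$ vertices, at least one edge, and clique number $\kappa$.
Lemma~\ref{lem:star} and \eqref{eq:def} give \eqref{eq:lower}. Since
$\Phi(xA_H)=\sqrt x\,\Phi(A_H)$, Theorem~\ref{thm:red}, \eqref{eq:def} and
Lemma~\ref{lem:clique} give
\begin{equation}\label{eq:upper}
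 \frac1{1-d(H)}\le\Bigl(1-\frac1r\Bigr)\Phi(A_H)^2
 \le2(r-1)\Bigl(1-\frac1\kappa\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Taking $r=m+n$ and $\kappa=2$ in \eqref{eq:upper} gives
$1/(1-d(K_{m,n}))\le m+n-1$.

For the reverse inequality, let $q=\sqrt{m+n-1}$. List $m-1$ vertices of the
first side, then the $n$ vertices of the second side, and then the remaining
vertex. The values in \eqref{eq:rec} are $q$ on the first group,
$q-(m-1)/q=n/q$ on the second, and $0$ at the last vertex. Hence
$s(K_{m,n})\ge q$, and \eqref{eq:lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
The upper bound is \eqref{eq:upper} with $r=\kappa=n$.

For the lower bound, let $q_1=0$, and for $t\ge2$ let $q_t$ be the positive
solution of $q_t-1/q_t=q_{t-1}$. For $K_n$, the recursion \eqref{eq:rec} reads
$g_{j+1}=g_j-1/g_j$. At $q=q_n$ it gives $g_n=0$, so $s(K_n)\ge q_n$. For $t\ge2$
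we have $q_t\ge1$ and $q_t^2=q_{t-1}^2+2-q_t^{-2}$, and hence $q_t^2\ge t-1$.
Therefore
\[
 q_n^2=2(n-1)-\sum_{t=2}^nq_t^{-2}\ge2(n-1)-\sum_{t=1}^{n-1}\frac1t
 \ge2n-3-\ln n.
\]
The result follows from \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The first inequality is \eqref{eq:lower}. The second follows from
\eqref{eq:upper} and Theorem~\ref{thm:round} with $\delta=1$. Finally,
Lemma~\ref{lem:bowtie} gives $s(H^*)<4\le(1-d(H^*))^{-1/2}$.
\end{proof}

The same results cover unequal densities. Let $\rho\ne0$ be a density matrix with
largest entry $\delta$. If $s(\rho)+3(\delta s(\rho))^{1/3}<1$, then every
$\rho$-sparse weighted graph has an independent transversal, by
Theorems~\ref{thm:red} and~\ref{thm:round}. If $s(\rho)>1$, then some
$\rho$-sparse weighted graph has none, by Lemma~\ref{lem:star}.

\end{document}
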